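\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title{Transverse stability of charged black branes\\ and the Gubser--Mitra conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear stability of the non-extremal charged black $p$-branes of Einstein gravity coupled to a dilaton and an $n$-form, for all $n\ge2$, $p\ge1$ and all dilaton couplings. The Gubser--Mitra conjecture predicts that such a brane is stable exactly when its specific heat is positive. We prove that a brane with positive or infinite specific heat has non-negative energy and no exponentially growing mode, at any wave number and with no symmetry assumption on the perturbation. When the specific heat is negative, the energy takes negative values at long wavelengths, but every growing mode is spherically symmetric up to gauge.
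\end{abstract}

\section{Introduction}
We are concerned with the field equations of the action
\begin{equation}\label{action}
\int\Big(R_{\mathbf g}-\frac12|d\varphi|^2-\frac12e^{\alpha\varphi}|\mathbf F|^2\Big)dv_{\mathbf g}
\end{equation}
in spacetime dimension $n+p+2$. Here $n\ge2$, $p\ge1$, $\alpha\in\R$, and $\mathbf F$ is a closed $n$-form with $|\mathbf F|^2=\frac1{n!}\mathbf F_{a\cdots b}\mathbf F^{a\cdots b}$. Define $\nu,\nu_0,\nu_1$ by
\begin{equation}\label{nu}
\frac2\nu=\alpha^2+\frac{2(n-1)(p+1)}{n+p},\qquad
\nu_0=\frac{(n-1)\nu}{n+p},\qquad \nu_1=\frac{(p+1)\nu}{n+p},
\end{equation}
and note that $(n-1)\nu<n$. For $r_0,q>0$, put $x=(r_0/r)^{n-1}$, $f=1-x$ and $Z=1+qx$. The black $p$-brane \cite{HS,DLP} is the solution
\begin{equation}\label{brane}
\begin{split}
&\mathbf g=Z^{-2\nu_0}(-f\,dt^2+|dz|^2)+Z^{2\nu_1}(f^{-1}dr^2+r^2\gamma),\qquad e^{\varphi}=Z^{-\nu\alpha},\\
&\mathbf F=Q\,dv_\gamma,\qquad Q=(n-1)r_0^{n-1}\sqrt{2\nu q(1+q)},
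\end{split}
\end{equation}
where $z\in\R^p$ and $\gamma$ is the round metric of $S^n$. Its horizon area per unit volume of $\R^p$ and its surface gravity are
\[
A=|S^n|r_0^n(1+q)^\nu,\qquad \kappa=\frac{n-1}{2r_0}(1+q)^{-\nu}.
\]
The charge $Q$ cannot be redistributed along the brane, so thermodynamic stability is decided at fixed $Q$. Along this family $A$ is strictly decreasing in $q$, and
\begin{equation}\label{kA}
\kappa_A:=\frac{d\kappa}{dA}=\frac{\kappa}{A}\,\frac{2q\big((n-1)\nu-1\big)-1}{n(1+2q)-2(n-1)\nu q}.
\end{equation}
The denominator is positive, and the specific heat is a positive multiple of $1/\kappa_A$.

Gregory and Laflamme \cite{GL1,GL2} found numerically that neutral branes, and certain charged ones, are unstable under perturbations of long wavelength in $z$. Gubser and Mitra \cite{GM} then conjectured that a black brane is dynamically stable if and only if it is thermodynamically stable. The closest earlier results are the following.
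\begin{itemize}
\item Hollands and Wald \cite{HW} proved in vacuum that thermodynamic instability makes the canonical energy negative at long wavelengths. Keir \cite{Keir} extended this to scalar and form fields. In vacuum, Prabhu and Wald \cite{PW} deduced exponential growth, and Collingbourne \cite{Col} constructed growing modes of the five-dimensional string.
\item For branes of the form \eqref{brane}, Reall \cite{Reall} supported the conjecture by an argument with Euclidean negative modes. Numerical and analytic evidence is given in \cite{HKL,Miy}. These works concern spherically symmetric perturbations.
\item Non-spherical perturbations of neutral branes were studied in \cite{Kudoh}, partly numerically, and in \cite{SS} in the limit of large dimension.
\end{itemize}
The other half of the conjecture says that thermodynamic stability excludes every instability. It fails for some matter models \cite{FGM}, and we know of no proof of it for \eqref{brane}. Our purpose is to give one.

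\begin{definition}
A growing mode is a complex solution $(\delta\mathbf g,\delta\varphi,\delta\mathbf F)$ of the field equations linearized at \eqref{brane} with the following properties. It is proportional to $e^{\sigma t+ik\cdot z}$ with $\Re\sigma>0$ and $k\in\R^p$, and it is a finite sum of tensor harmonics on $S^n$. It is smooth up to the future horizon. It decays with all derivatives faster than any power of $r$. We call it pure gauge if it equals $\Lie_\xi(\mathbf g,\varphi,\mathbf F)$ in $r>r_0$ for some vector field $\xi$.
\end{definition}

\begin{theorem}\label{thm1}
Let $n\ge2$, $p\ge1$, $\alpha\in\R$ and $r_0,q>0$.
\begin{itemize}
\item[(i)] If $\kappa_A\ge0$, that is, if $2q((n-1)\nu-1)\ge1$, then every growing mode is pure gauge.
\item[(ii)] For either sign of $\kappa_A$, a growing mode is pure gauge if $k=0$ or if its average over $SO(n+1)$ vanishes.
\end{itemize}
\end{theorem}

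Theorem \ref{thm1} comes from a bound on the energy. Let $z$ range over a torus $\T^p=\prod\R/L_j\mathbb Z$, let $\Sigma=\{t=0\}$, and write $\mathbf g=-N^2dt^2+G$ and $F=\mathbf F|_\Sigma$. Time-symmetric initial data must annihilate
\[
C(G,\varphi,F)=R_G-\frac12|\nabla\varphi|^2-\frac12e^{\alpha\varphi}|F|^2 .
\]
For a variation $X=(h,\psi,\Phi)$ of $(G,\varphi,F)$, we define
\begin{equation}\label{U}
\U(X)=-\Big[\int_\Sigma N\,C\,dv+2\kappa A\Big]_2 .
\end{equation}
Here $C$, $dv$ and the area $A$ of $\partial\Sigma$ are evaluated at $(G,\varphi,F)+\e X$, while $N$ and $\kappa$ are kept fixed, and $[\,\cdot\,]_2$ is the coefficient of $\e^2$. Up to normalization, $\U$ is the potential part of the canonical energy. Its sign decides the local Penrose inequality of \cite{FMR,HW} at second order. The admissible variations are those satisfying the linearized constraint and boundary conditions (see Definition \ref{adm}).

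\begin{theorem}\label{thm2}
Let $n,p,\alpha,r_0,q$ be as in Theorem \ref{thm1}.
\begin{itemize}
\item[(i)] If $\kappa_A\ge0$, then $\U(X)\ge0$ for all admissible $X$ and all periods $L_j$.
\item[(ii)] If $\kappa_A<0$, then for every sufficiently small $k>0$ there is a rapidly decaying, spherically symmetric, admissible $X$, proportional to $\cos kz_1$, with $\U(X)<0$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm2} settles the conjecture for \eqref{brane} in the energy formulation of \cite{HW,Keir}. Part (ii) is the known direction, and we include a short proof to show that the threshold is exact. We do not construct a growing mode in that case, and we prove neither decay nor nonlinear stability.
\end{remark}

\begin{remark}
For the magnetic string of five-dimensional Einstein--Maxwell theory, the stable range is $q\ge1$. The backgrounds with $\nu=1/2$ and $n\ge4$ include the M2- and M5-branes, and their stable range is $q\ge1/(n-3)$. Chern--Simons couplings and the further fields of supergravity are not part of \eqref{action} and are not covered.
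\end{remark}

Our starting point is the argument of Bahri, Ibrahim and Kikuchi \cite{BIK} for line solitons of the wave guide Schr\"odinger equation. They write the Hessian, in each transverse Fourier mode, as the Hessian of the lower-dimensional problem plus a non-negative transverse term. Stability is then read off from the single negative direction of the lower-dimensional Hessian.

Two things obstruct this argument in gravity. First, the transverse term is indefinite and the constraint depends on $k$. We remove both defects by slicing $\Sigma$ with minimal hypersurfaces, a device of Schoen and Yau \cite{SY}. Second, the lower-dimensional problem is a dilaton black hole \cite{GiMa}, whose metric, scalar and form perturbations are coupled. On the constraint, however, $\U$ does not change when the lapse $N$ is perturbed. We combine this freedom with the sigma-model form of the static action \cite{BMG} to bound $\U$ from below by the corresponding form for the Schwarzschild metric. The only direction that can then be negative is the change of mass, and its energy is $\kappa_A$.

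Section 2 contains the transverse splitting, and Section 3 treats the lower-dimensional problem. The stability statements are proved in Section 4, and Theorem \ref{thm2} (ii) in Section 5. The Appendix fixes the gauge at the horizon.

\subsection{Notation}
\noindent\textbullet~We scale so that $r_0=1$, and we put $\kappa_0=(n-1)/2$. Integrals over $\T^p$ are averages.

\noindent\textbullet~A dot denotes the coefficient of $\e$, as in $\dot C(X)$ and $\dot A(X)$. We write $\U(X,X')$ for the symmetric bilinear form of $\U$.

\noindent\textbullet~The coordinate $s\ge0$ is defined by $ds=dr/\sqrt f$, with $s=0$ at $r=1$. A prime on a function of $s$ denotes $d/ds$. The level sets $S$ of $s$ are called leaves, and $H$ is their mean curvature.

\noindent\textbullet~A tensor is $O_*(s^j)$ at the horizon, or $O_*(r^j)$ at infinity, if its background norm obeys this bound, and so do all its derivatives along $s\partial_s$, the rotations and the $\partial_{z_i}$. It decays rapidly if it is $O_*(r^{-j})$ for all $j$. These classes do not change if $s$ is replaced by the $G$-distance to the horizon.

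\noindent\textbullet~The letter $\delta$ denotes a small positive exponent, which may be decreased.

\section{Transverse splitting of the energy}
Consider a foliation with lapse $u$, unit normal $\mathbf n$ and second fundamental form $\mathrm{II}$, whose leaves have scalar curvature $R_S$. The Gauss equation gives
\begin{equation}\label{gauss}
R=R_S-2u^{-1}\Delta_Su-|\mathrm{II}|^2-H^2-2\,\mathbf n(H).
\end{equation}
If $s$ is the distance to the horizon in the background metric, then
\begin{equation}\label{Hdot}
\dot H(h)=\tfrac12(\tr_Sh)'-\tfrac12Hh_{ss}-\dv_Sh(\partial_s,\cdot).
\end{equation}

\begin{definition}\label{adm}
A variation is a real triple $X=(h,\psi,\Phi)$, smooth for $s>0$, which is a finite sum of harmonics on $S^n$ and depends on $z$ only through $z_1$. We require that $\Phi$ be closed, with zero flux through $S^n$, and that the following hold.
\begin{itemize}
\item[(a)] At the horizon, $h$, $\psi$ and the restriction of $\Phi$ to the leaves are $s$-independent up to $O_*(s^\delta)$, and $i_{\partial_s}\Phi=O_*(s^{\delta-1})$.
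\item[(b)] At infinity, $h,\psi=O_*(r^{1-n})$ and $\Phi=O_*(r^{-n})$. Moreover, $\partial_{z_1}X$ and the mixed components $h(\partial_{z_j},Y)$, $Y\perp\partial_{z_j}$, decay rapidly.
\end{itemize}
A variation is admissible if $\dot C(X)=0$ and $\dot H(h)=O_*(s^\delta)$ at the horizon. It is invariant if it does not depend on $z$.
\end{definition}
Any single Fourier mode depends only on $z_1$ after a rotation of $\R^p$. The integrand in \eqref{U} is $O(s^{\delta-1})$ at the horizon and $O(r^{-2n})\,dv$ at infinity, so $\U(X)$ is well defined.

Parametrize the branes of charge $Q$ by $A$, and pull them back to $\Sigma$ by radial maps which are dilations of $r$ near the horizon and the identity for large $r$. The derivative of this family is an invariant admissible variation $X_*$ with $\dot A(X_*)=1$.

\begin{lemma}\label{first}
Let $X$ be an invariant variation.
\begin{itemize}
\item[(i)] The value of \eqref{U} does not change if $\e X$ is replaced by $\e X+\e^2X_2$. Here $X_2$ is invariant, its form part is closed with zero flux, it satisfies {\rm(a)}, and it decays faster than in {\rm(b)} by a factor $r^{1-n}$, with no further condition on its mixed components.
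\item[(ii)] If $X$ is admissible, then $\U(X_*,X)=\kappa_A\dot A(X)$.
\end{itemize}
\end{lemma}
\begin{proof}
The term of $N\dot C(X)$ containing $\Phi$ integrates to zero over each leaf, because $\Phi$ has no flux. Integrate the other terms by parts. The interior terms cancel by the static field equations, and we are left with the flux of
\[
N(\dv h-d\tr h)-h(\nabla N,\cdot)+(\tr h)\,dN-N\psi\,d\varphi .
\]
As $s\to0$, we have $N\nabla h\to0$ and $|\nabla N|\to\kappa$. The horizon therefore contributes $-\kappa\int\tr_Sh=-2\kappa\dot A(X)$. Denoting the flux through $r=\ell$ by $\mathcal B_\ell(X)$, we get
\begin{equation}\label{firstlaw}
\int_{r<\ell}N\dot C(X)\,dv+2\kappa\dot A(X)=\mathcal B_\ell(X).
\end{equation}
The same identity holds for $X_2$, and $\mathcal B_\ell(X_2)=O(\ell^{1-n})$. This gives (i).

For (ii), write \eqref{firstlaw} for each brane of the family, with $X$ fixed, and differentiate with respect to $A$. The derivative of $N$ multiplies $\dot C(X)=0$, and the derivative of $\mathcal B_\ell(X)$ is $O(\ell^{1-n})$. Letting $\ell\to\infty$ yields $-2\U(X_*,X)+2\kappa_A\dot A(X)=0$.
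\end{proof}

The next proposition replaces the Fourier decomposition of the Hessian in \cite{BIK}. Put $W=Z^{-\nu_0}$.

\begin{proposition}\label{split}
Let $X$ be admissible and $z=z_j$, where either $j=1$ or $X$ is invariant. Then there is a function $\zeta$ with the following property. Let $X^z$ be obtained from $X+(2W^2\partial_z\zeta\,dz^2,0,0)$ by freezing $z$ and deleting the mixed $z$-components of $h$ and the $dz$-components of $\Phi$. Then $X^z$ is invariant and admissible, and
\begin{equation}\label{spliteq}
\U(X)\ge\int\U(X^z)\,dz .
\end{equation}
The map $X\mapsto\zeta$ is linear and commutes with rotations of $S^n$ and translations of $z$.
\end{proposition}
\begin{proof}
Write general data in the form
\[
G=\mathsf g_{il}(dx^i+\beta^idz)(dx^l+\beta^ldz)+W^2dz^2,\qquad F=\mathsf F+dz\wedge\mathsf F_z .
\]
Let $K=(2W)^{-1}(\partial_z\mathsf g-\Lie_\beta\mathsf g)$, and let $C^z$ be the value of $C$ on the frozen data $(\mathsf g(z)+W(z)^2dz^2,\varphi(z),\mathsf F(z))$. Applying \eqref{gauss} to the slices $z=\mathrm{const}$, we find
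\begin{equation}\label{zsplit}
\begin{split}
C\,W dv_{\mathsf g}={}&C^z\,Wdv_{\mathsf g}+(\tr K)^2Wdv_{\mathsf g}-2(\partial_z-\Lie_\beta)(\tr K\,dv_{\mathsf g})\\
&-\Big(|K|^2+\frac{(\partial_z\varphi-\beta\varphi)^2+e^{\alpha\varphi}|\mathsf F_z-i_\beta\mathsf F|^2}{2W^2}\Big)Wdv_{\mathsf g}.
\end{split}
\end{equation}
The area element of $\partial\Sigma$ is $(W^2+\beta_\perp^2)^{1/2}dA_{\mathsf g}\,dz$, where $\beta_\perp$ is the component of $\beta$ normal to the boundary of the slice.

Now pull back $(G,\varphi,F)+\e X$ by the flow of $\zeta\partial_z$ at time $\e$. This flow preserves each leaf, so \eqref{U} is unchanged. At first order it only adds $W^2\nabla\zeta$ to $\dot\beta$ and $2W^2\partial_z\zeta$ to $h_{zz}$. On each slice we choose $\zeta$ so that
\[
\dv_{\mathsf g}(\dot\beta+W^2\nabla\zeta)=\tfrac12\partial_z\tr_{\mathsf g}h,\qquad
(\dot\beta+W^2\nabla\zeta)_\perp=0\quad\text{at }s=0 .
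\]
The data of this Neumann problem decay rapidly and do not depend on the remaining torus variables. Since $n+1\ge3$, it has a unique solution in $\dot H^1$. For each harmonic it is an ordinary differential equation, regular at $s=0$ and regular singular at infinity. Integrating it shows that $\zeta$ and $\zeta'$ satisfy (a), and that $\zeta=O_*(r^{1-n})$.

After this change, $\tr K=O(\e^2)$ everywhere and $\beta_\perp=O(\e^2)$ on $\partial\Sigma$. The first order part of \eqref{zsplit} gives $\dot C(X^z)=0$. By \eqref{Hdot}, $\dot H$ differs from its frozen value by a multiple of $\partial_z\dot\beta_\perp=O_*(s^\delta)$. Hence $X^z$ is admissible.

Finally, multiply \eqref{zsplit} by $N$, take the coefficient of $\e^2$ and integrate, first in $z$. The terms containing $\tr K$ drop out. The quantities squared in the last line vanish at $\e=0$, so that line contributes a non-positive term. The area agrees to second order with the average of the frozen areas. The second order terms of the frozen data are covered by Lemma \ref{first} (i), and \eqref{spliteq} follows.
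\end{proof}

\section{The lower-dimensional Hessian}
The goal of this section is the following bound.
\begin{proposition}\label{base}
Every invariant admissible variation satisfies $\U(X)\ge\kappa_A\dot A(X)^2$.
\end{proposition}

\subsection{The Schwarzschild metric off the constraint}
Let $g_0=ds^2+r^2\gamma$ and $N_0=\sqrt f=r'$ on $\Sigma_0=[0,\infty)\times S^n$. Here $H=nr'/r$. For a variation $h$ of $g_0$, put
\[
\U_0(h)=-\Big[\int N_0R\,dv+2\kappa_0A\Big]_2 .
\]
Lemma \ref{first} (i) holds for $\U_0$ with the same proof. We need a lower bound for $\U_0$ which does not assume $\dot R(h)=0$.

Write $h_{ss}=2a$, and let $r^2\eta$ be the restriction of $h$ to the leaves. Decompose
\[
\eta=2b\gamma+2\nabla^2\xi+\Lie_Y\gamma+\eta^{TT}
\]
on $S^n$, with $\dv Y=0$ and $\eta^{TT}$ transverse traceless. We expand scalars in orthonormal eigenfunctions of $-\Delta_\gamma$ and omit the index. For the eigenvalue $\lambda$, put
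\[
\mu=\lambda-n,\qquad J=\lambda r^{-2}+H'=r^{-2}\big(\mu+\tfrac12n(n+1)x\big).
\]
For $\lambda\ge n$ we have $J>0$, and we define
\[
\rho=\frac{n(n+1)}{2\mu+n(n+1)},\qquad c=(n-1)(1-\rho),\qquad
L=\frac1J\Big(\frac{N_0'}{N_0}+c\,\frac{r'}r\Big).
\]
For $\lambda=0$ we define $c=-1$ and $L=1/H$. Let $\Lambda(h)$ be the function with components
\begin{equation}\label{Lambda}
\Lambda(h)=L\dot H(h)-c\,b .
\end{equation}
The component of $b$ with $\lambda=n$ is not unique, but there $\mu=c=0$. In all cases $L>0$ and $LH+c\ge0$. Moreover, $L$ is comparable to $r$ at infinity, and $sL\to(\lambda+n\kappa_0)^{-1}$ as $s\to0$.

\begin{lemma}\label{schw}
Let $h$ be a variation of $g_0$ with $\dot H(h)=O_*(s^\delta)$ and $\dot A(h)=0$. Then
\begin{equation}\label{schweq}
\U_0(h)\ge\int N_0\,\Lambda(h)\,\dot R(h)\,dv_{g_0}.
\end{equation}
\end{lemma}
Positivity on the constraint is related to the classical stability results \cite{Mon,IK}. Our proof uses leaves of constant mean curvature, as in Bray's work on the Penrose inequality \cite{Bray}.

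\begin{proof}
By \eqref{gauss}, $\dot R(h)=O_*(s^{\delta-1})$, so the right side converges. Both sides are rotation invariant quadratic forms. We may therefore treat the average of $h$ and the remainder separately.

\textbf{(Case 1).} Let $h$ be spherically symmetric, so that $b(0)=0$. Take the metric $e^{2\e a}ds^2+\varrho^2\gamma$ with $\varrho=r(1+\e b)$, and put $M=\varrho^{n-1}(1-e^{-2\e a}\varrho'^2)$. Then $M=1+O(\e)$ and
\[
N_0R\,dv=n\,M'\,\frac{r'e^{\e a}}{\varrho'}\,ds\,dv_\gamma,\qquad
\frac{r'e^{\e a}}{\varrho'}=1-\e\Lambda(h)+O(\e^2).
\]
Hence $[N_0R\,dv]_2=n[M]_2'\,ds\,dv_\gamma-N_0\Lambda(h)\dot R(h)\,dv$. Since $b(0)=0$ and $b'=O(s^\delta)$, both $[A]_2$ and $[M]_2(0)$ vanish. At infinity, $[M]_2=O(r^{1-n})$. Thus \eqref{schweq} holds with equality.

\textbf{(Case 2).} Let $h$ have zero average. Cut $h$ off at $r\sim j$, and add $2b_jr^2\gamma$, where $b_j$ is supported in $s\le2/j$ and $nb_j'$ equals $-\dot H(h)$ times a cutoff at $s\sim1/j$. Both sides of \eqref{schweq} converge as $j\to\infty$, by dominated convergence. So we may assume that $h$ has bounded support and that $\dot H(h)=0$ near the horizon.

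Let $\Xi$ be a vector field of bounded support whose normal component $\Xi^s$ vanishes near the horizon. Adding $\Lie_\Xi g_0$ to $h$ adds $J\Xi^s$ to $\dot H$ and $\Xi^sr'/r$ to $b$. It therefore adds $\Xi(\log N_0)$ to $\Lambda$, and it leaves $\dot R$ unchanged. By diffeomorphism invariance, it adds $\int\Xi(N_0)\dot R\,dv$ to $\U_0$. So the difference of the two sides of \eqref{schweq} is unchanged. Choose $\Xi^s=-\dot H/J$, and then integrate from infinity for the tangential part of $\Xi$. In this way we may assume that
\[
h=2a\,ds^2+r^2\eta,\qquad \tfrac12\tr\eta'=Ha .
\]

Take the metric $u^2ds^2+r^2\gamma_\e$ with $u=1+\e a$ and $\gamma_\e=\gamma\exp(\e\eta)$. Its leaves have mean curvature exactly $H(s)$, so \eqref{gauss} gives
\begin{equation}\label{uR}
uR=r^{-2}u\big(R_{\gamma_\e}-n(n-1)\big)-2r^{-2}\Delta_{\gamma_\e}u-u|\mathrm{II}^\circ|^2+2(u-1)H',
\end{equation}
where $\circ$ denotes the traceless part. The first variation of $R_{\gamma_\e}$ is $2(n-1)\mu b$. In particular,
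\[
\dot R=2(n-1)\mu r^{-2}b+2Ja .
\]
Write $\mathrm{vol}(\gamma_\e)=|S^n|+\e^2m(s)+\cdots$. Then $[\int(u-1)dv_{\gamma_\e}]_2=m'/H$. The second variation of the total scalar curvature of the round sphere is non-positive on transverse traceless tensors and vanishes on Lie derivatives \cite[Chapter 4.G]{Besse}. Together with its value on conformal directions, this gives
\[
\Big[\int\big(R_{\gamma_\e}-n(n-1)\big)dv_{\gamma_\e}\Big]_2\le-2(n-1)m+(n-1)(n-2)\sum\mu b^2 .
\]
Integrate \eqref{uR} against $N_0r^n\,dv_{\gamma_\e}ds$. The terms containing $m$ add up to
\[
\int_0^\infty\big((n+1-2r^{n-1})m\big)'ds=-2\kappa_0m(0),
\]
which cancels the area term.

Next, put $y=rb_r-a$. We have $nb'-\lambda\xi'=Ha$, and $\|(\nabla^2e)^\circ\|^2=\frac{n-1}n\lambda\mu$ for a normalized eigenfunction $e$. It follows that
\[
\Big[\int|\mathrm{II}^\circ|^2dv_{\gamma_\e}\Big]_2=\frac14\|(\eta')^\circ\|_{L^2(S^n)}^2\ge\sum\frac{n(n-1)\mu}{\lambda}\,\frac{fy^2}{r^2}.
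\]
Since $N_0\,ds=dr$, we arrive at
\[
\U_0(h)\ge\sum(n-1)\mu\int_1^\infty r^{n-2}\Big(\frac n\lambda fy^2-(n-2)b^2-2ab\Big)dr .
\]
In the present gauge $\Lambda=-cb$, and $cr^2J=(n-1)\mu(1-\rho f)$. So the difference of the two sides of \eqref{schweq} is at least
\begin{align*}
&\sum(n-1)\mu\int_1^\infty r^{n-2}\Big(\frac n\lambda fy^2+(2c-n+2)b^2-2\rho fab\Big)dr\\
&\quad=\sum(n-1)\mu\int_1^\infty r^{n-2}\Big(\frac n\lambda fy^2+2\rho fby+\big(n-(n-1)\rho\big)b^2\Big)dr .
\end{align*}
Here we substituted $a=rb_r-y$ and integrated by parts, using $r^{n-1}f=r^{n-1}-1$. The last integrand is non-negative, because $0\le f\le1$ and
\[
n-(n-1)\rho-\frac\lambda n\rho^2=(1-\rho)\Big(n-\frac{n-1}2\rho\Big)\ge0 .\qedhere
\]
\end{proof}

\subsection{Removing the charge}
\begin{proof}[Proof of Proposition \ref{base}]
By Lemma \ref{first} (ii),
\[
\U(X)=\kappa_A\dot A(X)^2+\U\big(X-\dot A(X)X_*\big).
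\]
So we assume that $\dot A(X)=0$ and prove that $\U(X)\ge0$. Apply Proposition \ref{split} for $j=1,\dots,p$. This does not change $\dot A$, and it reduces us to data of the form
\[
G=e^{-2\chi/n}g+\sum_je^{2\chi_j}dz_j^2,\qquad\chi=\sum_j\chi_j,
\]
where $g,\chi_j,\varphi,F$ live on $\Sigma_0$. By Lemma \ref{first} (i), we may take these fields to be affine in $\e$.

\textbf{Step 1. Reduction to one scalar.} The leaves have the same area for $G$ and for $g$, and their mean curvatures differ by the factor $e^{\chi/n}$. The formulas for warped products and conformal changes give
\[
C\,dv_G=e^{\chi/n}\Big(R_g-\frac{|\nabla\chi|^2}n-\sum_j|\nabla\chi_j|^2-\frac{|\nabla\varphi|^2}2-\frac12e^{\alpha\varphi+\frac{2(n-1)}n\chi}|F|^2\Big)dv_g .
\]
Put $\theta=(n-1)\nu/n\in(0,1)$, and define $\omega$ by
\[
\alpha\varphi+\frac{2(n-1)}n\chi=-2(1-\theta)\omega .
\]
By \eqref{nu}, we have $2\alpha^2+\frac{4(n-1)^2p}{n(n+p)}=\frac{4(1-\theta)}\nu$. The Cauchy--Schwarz inequality then shows that the quadratic form
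\[
\frac{\chi^2}n+\sum_j\chi_j^2+\frac{\varphi^2}2-\nu(1-\theta)\omega^2
\]
is non-negative. It vanishes on the line of background values $\chi_j=-\nu_0\log Z$, $\varphi=-\nu\alpha\log Z$. At $\e=0$ we have
\[
\omega=\log Z,\qquad g=Z^{2\nu/n}g_0,\qquad Ne^{\chi/n}=Z^{-\theta}N_0 .
\]
Consequently
\[
C_1:=R_g-\nu(1-\theta)|\nabla\omega|^2-\tfrac12e^{-2(1-\theta)\omega}|F|^2
\]
is $O(\e^2)$. For an \emph{arbitrary} function $\phi$, setting $U=\log(Z^{-\theta}N_0)+\e\phi$, we obtain
\begin{equation}\label{step1}
[NC\,dv_G]_2\le[e^UC_1\,dv_g]_2 .
\end{equation}

\textbf{Step 2. Comparison with a vacuum Lagrangian.} Put
\[
\hat g=e^{2U/(n-1)}g,\qquad u=U-(1-\theta)\omega,\qquad v=U+\theta\omega .
\]
Let $B$ be the divergence-free field with $i_Bdv_{\hat g}=F/\sqrt{2\nu}$. In this step, norms and operators refer to $\hat g$. A conformal change gives
\begin{equation}\label{sigma}
e^UC_1dv_g=\Big(R_{\hat g}+\frac n{n-1}\big(2\Delta U-\theta|\nabla u|^2-(1-\theta)|\nabla v|^2-\theta e^{2u}|B|^2\big)\Big)dv_{\hat g}.
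\end{equation}
Let $T$ be the inverse of the function $\tau\mapsto\tau-\log(1+q-qe^{2\tau})$, so that
\[
T_u=\big(1+4q(1+q)e^{2u}\big)^{-1/2}.
\]
Define
\[
\tau=\theta T(u)+(1-\theta)v,\qquad\tilde g=e^{-2\tau/(n-1)}\hat g,\qquad
\Gamma(u)=\int_{-\infty}^ue^{u}\sqrt{1-T_u^2}\,du .
\]
The same conformal change gives
\[
e^\tau R_{\tilde g}\,dv_{\tilde g}=\Big(R_{\hat g}+\frac n{n-1}\big(2\Delta\tau-|\nabla\tau|^2\big)\Big)dv_{\hat g}.
\]
Subtracting \eqref{sigma} and completing squares, we find
\begin{equation}\label{bog}
\begin{split}
e^\tau R_{\tilde g}\,dv_{\tilde g}-e^UC_1dv_g
={}&\nu\Big((1-\theta)|\nabla(T(u)-v)|^2+\big|e^uB-\sqrt{1-T_u^2}\,\nabla u\big|^2\Big)dv_{\hat g}\\
&+2\nu\dv\big(\nabla(T(u)-u)+\Gamma(u)B\big)\,dv_{\hat g}.
\end{split}
\end{equation}
At $\e=0$ we have
\[
T(u)=v=\tau=\log N_0,\qquad\tilde g=g_0,\qquad B=2\sqrt{q(1+q)}\,\nabla\tau .
\]
Both squares in \eqref{bog} thus vanish at $\e=0$, and their coefficients of $\e^2$ are non-negative.

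Since $\phi$ is free, so is $\dot u=\phi-(1-\theta)\dot\omega$. Put
\[
m=\theta(1-T_u)|_{\e=0}=\frac{2\theta qf}{1+q+qf}<1,\qquad w=\frac{m\,\dot u}{n-1},\qquad h_1=Z^{-2\nu/n}\dot g .
\]
Then the first variations of $\tilde g$ and $\tau$ are
\begin{equation}\label{tilde}
\tilde h=h_1+2wg_0,\qquad\dot\tau=(n-1)\frac{1-m}m\,w+(1-\theta)\dot\omega .
\end{equation}

\textbf{Step 3. Choice of the lapse.} We choose $w$ so that
\begin{equation}\label{choice}
\dot\tau=\Lambda(\tilde h).
\end{equation}
By \eqref{Hdot}, $\dot H(2wg_0)=nw'-Hw$. So, for each harmonic, \eqref{choice} reads $w'=Pw+S$, where
\[
P=\frac1{nL}\Big((n-1)\frac{1-m}m+LH+c\Big)>0,\qquad S=\frac{(1-\theta)\dot\omega-\Lambda(h_1)}{nL}.
\]
At infinity, $P=O_*(r^{-1})$ and $S=O_*(r^{-n})$. At the horizon, $\dot H(h_1)=O_*(s^\delta)$, and hence $S=O_*(s^\delta)$. Since $f=\kappa_0^2s^2+O(s^4)$, we also have
\[
sP=P_0+O_*(s^2),\qquad P_0=\frac{\lambda+n\kappa_0}{n\kappa_0}\cdot\frac{1+q}{\theta q}>1 .
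\]
Take $\delta<P_0-1$ and
\[
w(s)=-\int_s^\infty\exp\Big(-\int_s^tP\Big)S(t)\,dt .
\]
Then $w=O_*(r^{1-n})$ at infinity and $w=O_*(s^{1+\delta})$ at the horizon. Accordingly, $\phi$ and $\dot u$ are $O_*(r^{1-n})$ at infinity and $O_*(s^{\delta-1})$ at the horizon.

\textbf{Step 4. Boundary terms.} Both $T(u)-u-\log(1+q)$ and $\Gamma(u)$ are smooth functions of $e^{2u}$ which vanish at $e^{2u}=0$. At the horizon, the coefficients of $1,\e,\e^2$ in $e^{2u}$ are $O_*(s^2)$, $O_*(s^{1+\delta})$ and $O_*(s^{2\delta})$. The flux through a leaf of the vector field in \eqref{bog} equals
\[
\int_Se^U\,\mathbf n_g\big(T(u)-u\big)\,dA_g+\frac1{\sqrt{2\nu}}\int_S\Gamma(u)F .
\]
Its coefficient of $\e^2$ is therefore $O(s^{\delta})$ as $s\to0$, and it is $O(r^{1-n})$ as $r\to\infty$.

Furthermore, $\tilde g=e^{-2\theta(T(u)-u)/(n-1)}g$. Hence $\tilde h$ is a variation of $g_0$ with $\dot H(\tilde h)=O_*(s^\delta)$, and the second order term of $\tilde g$ is covered by Lemma \ref{first} (i). On the horizon the conformal factor is constant, and $\kappa A=\kappa_0A(\tilde g)$ to second order. In particular, $\dot A(\tilde h)=0$.

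Combining \eqref{step1}, \eqref{bog}, \eqref{choice} and Lemma \ref{schw}, we conclude that
\begin{align*}
\U(X)&\ge-\Big[\int e^\tau R_{\tilde g}\,dv_{\tilde g}+2\kappa_0A(\tilde g)\Big]_2\\
&=\U_0(\tilde h)-\int N_0\,\dot\tau\,\dot R(\tilde h)\,dv_{g_0}\ge0 .\qedhere
\end{align*}
\end{proof}

\section{Stability in case of $\kappa_A\ge0$}
\begin{proof}[Proof of Theorem \ref{thm2} {\rm(i)}]
Propositions \ref{split} and \ref{base} give, for every admissible $X$ and either sign of $\kappa_A$,
\begin{equation}\label{main}
\U(X)\ge\kappa_A\int\dot A(X^{z_1})^2\,dz_1 .
\end{equation}
The right side is non-negative when $\kappa_A\ge0$.
\end{proof}

Consider now a growing mode. After a rotation, $k=(|k|,0,\dots,0)$, and we take $L_1=2\pi/|k|$ if $k\ne0$. Cartan's formula gives $\delta\mathbf F=d\mathcal A$, where $\mathcal A=\sigma^{-1}i_{\partial_t}\delta\mathbf F$. On $\Sigma$, write
\[
\delta\mathbf g=-2N\mathsf n\,dt^2+2\beta_i\,dx^idt+h,\qquad\psi=\delta\varphi,\qquad X=(h,\psi,d\mathcal A).
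\]
The linearized Hamiltonian constraint is $\dot C(X)=0$. We introduce
\[
\mathsf X=N^{-1}\big(\tfrac12h,\psi,\mathcal A\big),\qquad
\mathsf Y_\beta=N^{-1}\big(\tfrac12\Lie_\beta G,\beta\varphi,i_\beta F\big).
\]
Then $\mathsf V=\sigma\mathsf X-\mathsf Y_\beta=:(K,\pi,E)$ consists of the linearized second fundamental form, the normal derivative of the dilaton and the electric field. The kinetic energy is the quadratic form
\[
\K(\mathsf V)=\int_\Sigma N\Big(|K|^2-(\tr K)^2+\frac12\pi^2+\frac12e^{\alpha\varphi}|E|^2\Big)dv .
\]
We extend $\K$ and $\U$ to complex bilinear forms. Following \cite{PW}, we make $\K$ positive by passing to maximal slices.

\begin{lemma}\label{gauge}
After adding a pure gauge solution with the same $\sigma$ and $k$, we may assume that $\tr K=0$ and that the following hold.
\begin{itemize}
\item At the horizon, $h,\psi,\mathcal A,\dot H(h)=O_*(s^\delta)$, $\beta=O_*(s^{1+\delta})$ and $\mathsf n=O(s)$.
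\item At infinity, $h,\psi,\mathcal A$ decay rapidly, $\beta=O_*(r^{-n})$ and $\mathsf n\to0$.
\end{itemize}
If the mode has zero average over $SO(n+1)$, this property is preserved.
\end{lemma}
\begin{proof}
Lemma \ref{hor} in the Appendix gives everything except $\tr K=0$. The gauge field $e^{\sigma t}\mathsf a\,\partial_t$, with $\mathsf a$ a function on $\Sigma$, leaves $h,\psi,\mathcal A$ unchanged. It adds $-N^2\nabla\mathsf a$ to $\beta$ and $\sigma N\mathsf a$ to $\mathsf n$. So we have to solve
\[
\dv(N^2\nabla\mathsf a)=-N\tr K .
\]
The right side is $O_*(s^\delta)$ at the horizon and decays rapidly. By Hardy's inequality and the Lax--Milgram theorem, there is a unique solution with $N\nabla\mathsf a\in L^2$ that vanishes at infinity. Integrating the radial equation of each harmonic shows that $\mathsf a$ is bounded and $\mathsf a'=O_*(s^{\delta-1})$ at the horizon. At infinity, $\mathsf a=O_*(r^{1-n})$ if $k=0$, and $\mathsf a$ decays rapidly if $k\ne0$. The stated bounds are therefore preserved.
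\end{proof}

\begin{lemma}\label{identity}
In the gauge of Lemma \ref{gauge}, we have $\K(\mathsf V,\overline{\mathsf V})+\U(X,\overline X)=0$.
\end{lemma}
\begin{proof}
In Hamiltonian (ADM) variables, the quadratic part of \eqref{action} is
\[
\int\Big(\K(\mathsf V)-\U(X)+\int_\Sigma\mathsf n\,\dot C(X)\,dv\Big)dt,\qquad\mathsf V=\partial_t\mathsf X-\mathsf Y_\beta ,
\]
up to boundary terms. Vary it in directions $\beta_1$ and $(h_1,\psi_1,\mathcal A_1)$ of compact support in $s>0$. This gives
\[
\K(\mathsf V,\mathsf Y_{\beta_1})=0,\qquad
2\sigma\K(\mathsf V,\mathsf X_1)=-2\U(X,X_1)+\int_\Sigma\mathsf n\,\dot C(X_1)\,dv .
\]
Take for these directions the complex conjugates of $\beta$ and $(h,\psi,\mathcal A)$, multiplied by a cutoff at $s\sim1/j$ and $s\sim j$.

Near the horizon, the integrands of $\K$ and $\U$ are $O(s^{2\delta-1})$, uniformly in $j$. The area term of $\U$ vanishes because $h=0$ on $\partial\Sigma$. The function $\dot C(X_1)$ is supported where the cutoff varies, and $\mathsf n\dot C(X_1)=O(s^{\delta-1})$ near the horizon. At infinity, all terms converge by Lemma \ref{gauge}. Letting $j\to\infty$, we get
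\[
\K(\mathsf V,\overline{\mathsf V})=\bar\sigma\,\K(\mathsf V,\overline{\mathsf X}),\qquad
\sigma\,\K(\mathsf V,\overline{\mathsf X})=-\U(X,\overline X).
\]
Thus $\sigma\K(\mathsf V,\overline{\mathsf V})+\bar\sigma\,\U(X,\overline X)=0$. Both forms take real values here, so it remains to take real parts and divide by $\Re\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main-label}]
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
Fix the gauge of Lemma \ref{gauge}. Then $\Re X$ and $\Im X$ are admissible, and $\U(X,\overline X)=\U(\Re X)+\U(\Im X)$. We claim that this is non-negative in each case of the theorem.
\begin{itemize}
\item If $\kappa_A\ge0$, this is Theorem \ref{thm2} (i).
\item If $k=0$, it follows from Proposition \ref{base}, because $h=0$ on $\partial\Sigma$.
\item If $X$ has zero average over $SO(n+1)$, then so does $X^{z_1}$, and the right side of \eqref{main} vanishes.
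\end{itemize}
Since $\tr K=0$, Lemma \ref{identity} now forces $\mathsf V=0$. This means that
\[
\sigma h=\Lie_\beta G,\qquad\sigma\psi=\beta\varphi,\qquad\sigma\mathcal A=i_\beta F .
\]
Subtract the pure gauge solution generated by $\sigma^{-1}e^{\sigma t}\beta$. This removes $h,\psi,\mathcal A$ and $\beta$. Only a lapse perturbation $\mathsf n$ remains, and it tends to zero at the horizon and at infinity. The $tt$-component of the Einstein equations reads
\[
\Delta_G\mathsf n=\frac{n-1}{2(n+p)}\,e^{\alpha\varphi}|F|^2\,\mathsf n .
\]
The maximum principle gives $\mathsf n=0$, so the mode is pure gauge.
\end{proof}

\section{Negative energy in case of $\kappa_A<0$}
As in \cite{HW,Keir}, we modulate the change of mass slowly along the brane. In this section $s$ is the $G$-distance to the horizon. The area density of the leaves is $r^nZ^\nu$, and $(n-1)\nu<n$. Hence $H>0$ for $s>0$, and $H'(0)>0$.

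\begin{proof}[Proof of Theorem \ref{thm2} {\rm(ii)}]
Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\dot C(X_*)=0$, we have
\[
\dot C\big(\chi(kr)X_*\cos kz_1\big)=S_k(s)\cos kz_1 .
\]
Here $S_k$ is smooth, vanishes for $r\ge2/k$, and is $O_*(k^2r^{1-n})$ uniformly in small $k$. Put $V=R_S-\frac12e^{\alpha\varphi}|F|^2$. For a function $a(s)$, formula \eqref{gauss} gives
\[
\dot C\big(2a\cos kz_1\,ds^2,0,0\big)=2\big(Ha'+(V+k^2W^{-2})a\big)\cos kz_1 .
\]
The background constraint gives $V(0)=2H'(0)$, and at infinity $VH^{-1}ds=\big((n-1)r^{-1}+O(r^{-2})\big)dr$. Therefore
\[
a_k(s)=-\int_0^s\exp\Big(-\int_t^s\frac{V+k^2W^{-2}}H\Big)\frac{S_k(t)}{2H(t)}\,dt
\]
is smooth up to $s=0$. It is $O_*(k^2r^{3-n}e^{-c_0k^2r^2})$ for some $c_0>0$, uniformly in $k$. The variation
\[
X_k=\big(\chi(kr)X_*+(2a_k\,ds^2,0,0)\big)\cos kz_1
\]
is admissible and decays rapidly. The integrand of $\U(X_k)$ is bounded by a fixed multiple of $r^{-2n}dv$. By dominated convergence and Lemma \ref{first} (ii),
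\[
\lim_{k\to0}\U(X_k)=\tfrac12\,\U(X_*)=\tfrac12\kappa_A<0 .\qedhere
\]
\end{proof}

\appendix
\section{Gauge at the horizon}
A mode which is smooth at the future horizon may be singular at $\partial\Sigma$. We remove the singular components with the gauge of Hollands and Wald \cite{HW}, in which the perturbed horizon has zero expansion. Again $s$ is the $G$-distance to the horizon.

\begin{lemma}\label{hor}
After adding a pure gauge growing mode supported near the horizon, we have $h,\psi,\mathcal A=O_*(s^\delta)$ and $\beta,\mathsf n,\dot H(h)=O_*(s^{1+\delta})$ for $\delta\le\Re\sigma/\kappa$. The construction is linear and commutes with rotations.
\end{lemma}
\begin{proof}
Use ingoing coordinates with $dv=dt+ds/N$ and $d\varrho=N\,ds$. Then $\mathbf g=-N^2dv^2+2\,dv\,d\varrho+\gamma_\varrho$, where $\gamma_\varrho$ is the metric of the leaves. We have $\delta\mathbf g=e^{\sigma v}\mathsf h$, with $\mathsf h$ smooth up to $\varrho=0$. On $\Sigma$, the factor $e^{\sigma v}$ is $s^{\sigma/\kappa}$ times a smooth non-vanishing function of $s^2$.

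Let capital indices be tangent to the leaves, and put $c_1=H'(0)/\kappa>0$. On $\varrho=0$, define
\[
\Theta=\tfrac\sigma2\tr_S\mathsf h-\tfrac{c_1}2\mathsf h_{vv}-\dv_S\mathsf h_{v\,\cdot}\,.
\]
Consider the gauge field $e^{\sigma v}(\xi_0\partial_\varrho+\xi^A\partial_A)$, cut off in $\varrho$. On $\varrho=0$, it changes $\mathsf h_{vv}$, $\mathsf h_{vA}$ and $\tr_S\mathsf h$ by
\[
2(\sigma-\kappa)\xi_0,\qquad\partial_A\xi_0+\sigma\xi_A,\qquad2c_1\xi_0+2\dv_S\xi ,
\]
respectively. Hence it changes $\Theta$ by $(-\Delta_S+H'(0))\xi_0$. This operator is invertible and $\sigma\ne0$, so we can arrange that $\Theta=0$ and $\mathsf h_{vA}=0$ on $\varrho=0$.

On $\Sigma$ we then have $h_{ss}=e^{\sigma v}(N^{-2}\mathsf h_{vv}+O_*(1))$ and $h_{sA}=e^{\sigma v}O_*(s)$. By \eqref{Hdot},
\[
\dot H(h)=e^{\sigma v}\big(N^{-1}\Theta+O_*(s)\big)=e^{\sigma v}O_*(s).
\]
In the background, $\mathrm{II}$ and $\varphi'$ are $O(s)$. So \eqref{gauss} gives
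\[
0=\dot C(X)=(-\Delta_S+H')h_{ss}+e^{\sigma v}O(1).
\]
The leading order in $s$ shows that $(-\Delta_S+H'(0))\mathsf h_{vv}=0$ on $\varrho=0$, and thus $\mathsf h_{vv}=0$ there.

It follows that $\mathsf h_{vv}$ and $\mathsf h_{vA}$ are $O_*(s^2)$. Substituting $dv=dt+ds/N$ and $d\varrho=N\,ds$ gives the bounds on $h$, $\beta$ and $\mathsf n$. The bounds on $\psi$ and $\mathcal A$ hold because both are $e^{\sigma v}$ times smooth fields and $\mathcal A$ has no $dv$-component.
\end{proof}

\end{document}
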